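\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\xind}{x-ind}
\DeclareMathOperator{\sind}{sim-ind}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\one}{\mathbf{1}}

\title{The cross-index of a union of many posets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bui, Daneshpajouh and Karasev proved that the cross-index of free $G$-posets satisfies $\xind(A\cup B)\le \xind A+2(\xind B+1)$, and that this is sharp when $|G|\ge3$. We study the corresponding extremal problem for any number of subposets. For every group with at least three elements, we show that the largest cross-index of a union of $k$ subposets of cross-index zero is $2k-O(k/\log k)$; the previous lower bound was about $3k/2$. Hence the least possible ratio of the simplicial index to the cross-index tends to $1/2$, which answers a question of these authors. We also prove that the iterated union inequality is exactly sharp for $k$ subposets of arbitrary prescribed cross-indices when $G$ is finite of order at least $2^{k^2}$, and for every $G$ with $|G|\ge 3$ when the largest index exceeds a logarithmically discounted sum of the others. Exact sharpness does not hold in general: the largest cross-index of a union of three subposets of cross-index zero is $2$ for $\Z_2$, $3$ for $\Z_3$, and $4$ for all other nontrivial groups.
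\end{abstract}

\section{Introduction}

Many applications of topology in combinatorics come down to showing that a space with a free action of a group $G$ has no equivariant map to $E_nG$, the join of $n+1$ copies of $G$; see~\cite{Mat}. The cross-index is a counterpart of this obstruction in which spaces are replaced by posets. It was introduced for $\Z_2$ by Simonyi, Tardif and Zsb\'an~\cite{STZ} in connection with graph colorings, for $\Z_p$ by Alishahi~\cite{Ali}, and for general groups by Bui and Daneshpajouh~\cite{BD}. This paper concerns its behavior under unions.

We first fix the terminology. Throughout, $G$ is a nontrivial discrete group with identity $e$. A \emph{$G$-poset} is a poset on which $G$ acts by order automorphisms, and it is \emph{free} if all stabilizers are trivial. A \emph{$G$-map} is an equivariant order-preserving map. Subposets carry the induced order. The $G$-poset $Q_nG$ is the set $G\times\{0,\dots,n\}$, with $G$ acting on the first factor from the left, and with $(g,i)\prec(h,j)$ if and only if $i<j$. The element $(g,i)$ has \emph{sign} $g$ and \emph{value} $i$.

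\begin{definition}[\cite{BD}]
The \emph{cross-index} $\xind P$ of a free $G$-poset $P$ is the least $n\ge0$ such that there is a $G$-map $P\to Q_nG$.
\end{definition}

Our starting point is the main theorem of Bui, Daneshpajouh and Karasev.

\begin{theorem}[{\cite[Theorem 1.4]{BDK}}]\label{thm:BDK}
Let a free $G$-poset $P$ be the union of invariant subposets $A$ and $B$. If $|G|\ge3$, then $\xind P\le\xind A+2(\xind B+1)$. If $G=\Z_2$, then $\xind P\le \xind A+\xind B+1$.
\end{theorem}

They also showed that both bounds are attained whenever $\xind A\ge\xind B$ are prescribed. To treat more than two subposets, let $\ba=(a_1,\dots,a_k)$ be a sequence of integers with $a_1\ge\dots\ge a_k\ge0$, and put
\[
\mu_G(\ba)=\max\{\xind P:\ P=A_1\cup\dots\cup A_k,\ \xind A_i\le a_i\text{ for all }i\},
\]
where $P$ is a free $G$-poset and the $A_i$ are invariant subposets. We write $\mu_k(G)$ for this number when $a_1=\dots=a_k=0$. We also use the abbreviations
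\[
w_i=a_i+1,\qquad W=w_1+\dots+w_k.
\]
For $G=\Z_2$, Theorem~\ref{thm:BDK} and the example $Q_{W-1}G$ give $\mu_G(\ba)=W-1$. For $|G|\ge3$, adding the subposets one at a time gives
\begin{equation}\label{eq:iterated}
\mu_G(\ba)\le\beta(\ba):=a_1+2\sum_{i=2}^k(a_i+1)=2W-1-w_1,
\end{equation}
and in particular $\mu_k(G)\le2k-2$. The examples in~\cite{BDK} are built by joins from a poset with two parts. Such joins attain~\eqref{eq:iterated} when $w_1\ge w_2+\dots+w_k$, but for parts of cross-index zero they give only $\mu_k(G)\ge\lfloor 3k/2\rfloor-1$. So even the leading coefficient is left undetermined.

\begin{question}\label{q:sharp}
Let $|G|\ge3$. Is the bound~\eqref{eq:iterated} best possible for more than two subposets?
\end{question}

Our main result shows that asymptotically the answer is positive for every such group. It also gives equality in a much wider range than joins do.

\begin{theorem}\label{thm:main}
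Let $|G|\ge3$ and $k\ge2$, and put $D=\sum_{i=2}^k w_i/\lceil\log_3 i\rceil$. Then
\[
2W-1-\max\{w_1,\lfloor D\rfloor\}\ \le\ \mu_G(\ba)\ \le\ 2W-1-w_1 .
\]
In particular:
\begin{itemize}
\item[(a)] $\mu_G(\ba)=\beta(\ba)$ whenever $w_1\ge\lfloor D\rfloor$;
\item[(b)] $\mu_G(\ba)/\beta(\ba)\to1$ as $W/w_1\to\infty$, and $\mu_k(G)=2k-O(k/\log k)$, both uniformly in~$G$.
\end{itemize}
\end{theorem}

For $k=2$ we have $D=w_2$, so (a) contains the sharpness statement \cite[Theorem 3.18]{BDK}. If the group is large compared with the number of subposets, no condition on the indices is needed.

\begin{theorem}\label{thm:large}
Let $k\ge2$ and $r=\lceil W/w_1\rceil$, so that $2\le r\le k$. If $G$ is finite and $|G|\ge2^{r^2}$, then $\mu_G(\ba)=\beta(\ba)$. In particular, for finite groups of order at least $2^{k^2}$, the bound~\eqref{eq:iterated} is attained for all $a_1\ge\dots\ge a_k\ge0$.
\end{theorem}

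One might now expect equality in~\eqref{eq:iterated} for all $\ba$ and all $G\ne\Z_2$. This is false. Two subposets distinguish $\Z_2$ from the other groups, and three subposets also distinguish $\Z_3$.

\begin{theorem}\label{thm:three}
We have $\mu_3(\Z_2)=2$, $\mu_3(\Z_3)=3$, and $\mu_3(G)=4$ if $|G|\ge4$. Moreover:
\begin{itemize}
\item[(a)] if $|G|\ge4$, then $\mu_G(\ba)=\beta(\ba)$ whenever $W\le3w_1$, and hence whenever $k=3$;
\item[(b)] $\mu_k(\Z_3)\le2k-3$ for all $k\ge3$.
\end{itemize}
\end{theorem}

These results apply to the \emph{simplicial index} $\sind\Delta P$, the least $m$ for which the order complex $\Delta P$ has an equivariant simplicial map to $E_mG$. For $|G|\ge3$ it is shown in \cite[Corollary 2.6 and Remark 3.20]{BDK} that $\sind\Delta P\le\xind P\le2\sind\Delta P$, and that the ratio $\sind\Delta P/\xind P$ can be asymptotically as small as $2/3$. The following question is posed there.

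\begin{question}[{\cite[Question 4.1]{BDK}}]\label{q:ratio}
How small can $\sind\Delta P/\xind P$ be as $\xind P$ tends to infinity?
\end{question}

The answer is $1/2$ for every group other than $\Z_2$.

\begin{corollary}\label{cor:ratio}
Let $|G|\ge3$, and let $P$ range over free $G$-posets.
\begin{itemize}
\item[(a)] As $N\to\infty$,
\[
\min_{\xind P=N}\frac{\sind\Delta P}{\xind P}=\frac12+O\Bigl(\frac1{\log N}\Bigr).
\]
\item[(b)] If $m\ge1$ and $G$ is finite of order at least $2^{(m+1)^2}$, then some $P$ has $\sind\Delta P=m$ and $\xind P=2m$.
\item[(c)] If $G=\Z_3$ and $\sind\Delta P\ge2$, then $\xind P\le2\sind\Delta P-1$.
\end{itemize}
\end{corollary}

All our examples are finite when $G$ is finite. We do not determine $\mu_k(G)$ exactly for fixed $G$ and large $k$; see Section~\ref{sec:open}.

\section{Preliminary Observations}

Besides Theorem~\ref{thm:BDK}, we use two elementary facts from \cite[Propositions 2.11 and 3.2]{BDK}:
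\begin{equation}\label{eq:join}
\xind Q_nG=n,\qquad \xind(P*Q)=\xind P+\xind Q+1 .
\end{equation}
Here $P$ and $Q$ are nonempty, and their join $P*Q$ is obtained by placing all of $P$ below all of~$Q$.

\subsection{Sign changes along chains}

A \emph{sign function} on a free $G$-poset $P$ is any equivariant map $s\colon P\to G$, with no condition involving the order. A \emph{sign change} of a chain $p_0\prec\dots\prec p_t$ is an index $i$ with $s(p_{i-1})\ne s(p_i)$. The next lemma is the alternating chain argument of Alishahi, Hajiabolhassan and Meunier \cite[Section 4]{AHM}, written for an arbitrary group.

\begin{lemma}\label{lem:sign}
We have $\xind P\le N$ if and only if $P$ has a sign function for which every chain has at most $N$ sign changes.
\end{lemma}

\begin{proof}
Let $(s,\ell)\colon P\to Q_NG$ be a $G$-map. Comparable elements of $Q_NG$ with different signs have different values. Thus $\ell$ is nondecreasing along a chain and increases at each sign change, so there are at most $N$ changes.

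Conversely, given $s$, let $\ell(p)$ be the largest number of sign changes of a chain ending at $p$. This function is $G$-invariant. If $p\prec q$, then $\ell(p)\le\ell(q)$, with strict inequality when $s(p)\ne s(q)$. Hence $(s,\ell)$ is a $G$-map to $Q_NG$.
\end{proof}

\subsection{A universal union}

We now reduce the computation of $\mu_G(\ba)$ to a single poset. For $w\ge1$ let
\[
M_w=Q_{w-1}G\sqcup\{0,1,\dots,w\},
\]
where $G$ fixes the added integers. Give the integer $t$ rank $2t$, give $(g,t)$ rank $2t+1$, and let $p\prec q$ if $p$ has smaller rank than $q$. Every subset $S\subseteq M_w$ has a least upper bound. Indeed, $\sup\varnothing=0$; if $S$ has a unique element of largest rank, this is $\sup S$; and if it has several, of rank $2t+1$, then $\sup S=t+1$.

\begin{definition}
For $\bw=(w_1,\dots,w_k)$, let $U(\bw)$ be the subposet of $M_{w_1}\times\dots\times M_{w_k}$ consisting of the elements with at least one non-integer coordinate. It is a free $G$-poset under the diagonal action. When $w_1=\dots=w_k=1$, we denote it by $U_k$.
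\end{definition}

\begin{proposition}\label{prop:universal}
We have $\mu_G(\ba)=\xind U(\bw)$. In particular, $\mu_k(G)=\xind U_k$.
\end{proposition}

\begin{proof}
The elements of $U(\bw)$ with non-integer $i$-th coordinate form an invariant subposet. It projects to $Q_{a_i}G$ and contains a copy of $Q_{a_i}G$, so its cross-index is exactly $a_i$. These $k$ subposets cover $U(\bw)$, and therefore $\xind U(\bw)\le\mu_G(\ba)$.

Conversely, let $P=A_1\cup\dots\cup A_k$, with $G$-maps $\psi_i\colon A_i\to Q_{a_i}G$. Define
\[
f_i\colon P\to M_{w_i},\qquad f_i(p)=\sup\{\psi_i(q):q\in A_i,\ q\preceq p\}.
\]
This is a $G$-map which agrees with $\psi_i$ on $A_i$. Since every $p$ lies in some $A_i$, the $G$-map $(f_1,\dots,f_k)$ takes values in $U(\bw)$. Thus $\xind P\le\xind U(\bw)$.
\end{proof}

In $M_1$ we write $\bot$, $g$, $\top$ for $0$, $(g,0)$, $1$. So $U_k$ consists of the words of length $k$ over $\{\bot\}\cup G\cup\{\top\}$ with at least one entry in $G$.

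We call an integer vector $v$ with $0\le v_i\le w_i$ for all $i$ a \emph{vertex}, and put $|v|=\sum_i v_i$. A direction $i\in\{1,\dots,k\}$ is \emph{available} at $v$ if $v_i<w_i$. Let $\one_T$ be the indicator vector of a set $T$ of directions, and let $\one_i=\one_{\{i\}}$. For a nonempty set $T$ of directions available at $v$, put
\[
U[v,T]=\{x\in U(\bw): v\preceq x\preceq v+\one_T\}.
\]
This $G$-poset is isomorphic to $U_{|T|}$. In particular, $U[v,\{i\}]$ is a single orbit.

\subsection{Simplicial index and unions}

By \cite[Proposition 2.4]{BDK}, $\sind\Delta P\le m$ holds if and only if $P$ is a union of $m+1$ invariant subposets of cross-index zero. The numbers $\mu_k(G)$ therefore describe all possible pairs of indices.

\begin{proposition}\label{prop:pairs}
Let $m,N\ge0$ be integers. There is a free $G$-poset $P$ with $\sind\Delta P=m$ and $\xind P=N$ if and only if $m\le N\le\mu_{m+1}(G)$.
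\end{proposition}

\begin{proof}
Necessity follows from the description above and from $\sind\Delta P\le\xind P$. For sufficiency, start with $U_{m+1}$ and repeatedly delete all maximal elements. Each deletion lowers the cross-index by at most one, since the deleted antichain can be given a new top value. After finitely many deletions only an antichain is left. So we meet an invariant subposet $P'$ with $\xind P'=N$, and it satisfies $\sind\Delta P'\le m$.

Let $P$ be the disjoint union of $P'$ and $Q_mG$. Then $\xind P=N$ and $\sind\Delta P\le m$. No two of the $m+1$ orbits of $Q_mG$ lie in a common subposet of cross-index zero, so $\sind\Delta P=m$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ratio} assuming Theorems~\ref{thm:main}--\ref{thm:three}]
Given $N\ge1$, let $m$ be least with $\mu_{m+1}(G)\ge N$. The poset $Q_NG$ shows that $m\le N$. By Proposition~\ref{prop:pairs}, $m$ is the least simplicial index of a poset of cross-index $N$. Theorem~\ref{thm:main} gives
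\[
2m-O(m/\log m)\le\mu_m(G)<N\le\mu_{m+1}(G)\le2m .
\]
Hence $m=N/2+O(N/\log N)$, which is (a). Parts (b) and (c) follow from Proposition~\ref{prop:pairs} together with Theorem~\ref{thm:large} and Theorem~\ref{thm:three}(b), respectively.
\end{proof}

\section{Proofs of the Main Results}

\subsection{Unions for an arbitrary group}

In this subsection $|G|\ge3$, and we fix a $G$-map $(s,\ell)\colon U(\bw)\to Q_NG$. We shall pass from the vertex $0$ to the vertex $\bw$ so that $\ell$ grows by almost $2$ per unit step. For a direction $i$ available at $v$, let $\ell(v,i)$ be the value of $\ell$ on the orbit $U[v,\{i\}]$, and define the \emph{loss}
\[
d(v,i)=2|v|-\ell(v,i).
\]
Part (b) of the next lemma is a local form of the pigeonhole argument in \cite[Theorem 3.18]{BDK}. It is the only step of the lower bound that needs three group elements.

\begin{lemma}\label{lem:square}
Let $i$ be available at $v$.
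\begin{itemize}
\item[(a)] If $j$ is available at $v+\one_i$, then $d(v+\one_i,j)\le d(v,i)+1$.
\item[(b)] If $j\ne i$ is available at $v$, then
\[
\min\{d(v+\one_i,j),\,d(v+\one_j,i)\}\le\max\{d(v,i),\,d(v,j)\}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
(a) Every element of $U[v,\{i\}]$ is below every element of $U[v+\one_i,\{j\}]$. Choosing two such elements with different signs gives $\ell(v+\one_i,j)\ge\ell(v,i)+1$.

(b) Identify $U[v,\{i,j\}]$ with $U_2$. The maps $g\mapsto s(\bot,g)$ and $g\mapsto s(\top,g)$ are bijections of $G$. Since $|G|\ge3$, there is a $g$ with
\[
s(\bot,g)\ne s(e,\bot)\qquad\text{and}\qquad s(\top,g)\ne s(e,\top).
\]
The sign of $(e,g)$ thus differs from that of some $p\in\{(e,\bot),(\bot,g)\}$ and from that of some $q\in\{(e,\top),(\top,g)\}$. As $p\prec(e,g)\prec q$, we get $\ell(q)\ge\ell(p)+2$. Therefore
\[
\max\{\ell(v+\one_i,j),\,\ell(v+\one_j,i)\}\ge\min\{\ell(v,i),\,\ell(v,j)\}+2,
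\]
which is the assertion.
\end{proof}

Using (b) and (a) alternately costs one unit of loss for every two steps, and gives the coefficient $3/2$. We do better by applying (b) to all pairs of directions before choosing a step.

Let $X$ and $T$ be sets of directions available at $v$. We call $X$ \emph{$c$-good} at $v$ if $d(v,j)\le c$ for all $j\in X$. We call $T$ a \emph{$c$-run} at $v$ if $d(v+\one_T-\one_j,j)\le c$ for some $j\in T$. The proof of the following lemma adapts the halving argument that finds a transitive subtournament of logarithmic size~\cite{Ste,EM}.

\begin{lemma}\label{lem:run}
Let $X$ be $c$-good at $v$.
\begin{itemize}
\item[(a)] If $t\ge0$ and $|X|\ge2^t$, then $X$ contains a $c$-run at $v$ of size $t+1$.
\item[(b)] If $t\ge1$, $|X|\ge3^{t-1}+1$ and $z\in X$, then $X$ contains a $c$-run at $v$ of size $t+1$ which contains $z$.
\end{itemize}
\end{lemma}

\begin{proof}
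By Lemma~\ref{lem:square}(b), there is a tournament on $X$ in which $i\to j$ implies $d(v+\one_i,j)\le c$. Any set $X'$ of out-neighbors of $i$ is then $c$-good at $v+\one_i$. Moreover, if $T'\subseteq X'$ is a $c$-run at $v+\one_i$, then $T'\cup\{i\}$ is a $c$-run at $v$. We prove both parts by induction on $t$, using the fact that a tournament on at least $2q$ points has a point of out-degree at least $q$.

(a) For $t=0$ take any singleton. For $t\ge1$ choose $i$ with at least $2^{t-1}$ out-neighbors, apply the induction hypothesis to them at $v+\one_i$, and add $i$.

(b) For $t=1$ apply (a) to a two-element subset containing $z$. Let $t\ge2$. If $z$ has at least $2^{t-1}$ out-neighbors, apply (a) to them at $v+\one_z$ and add $z$. Otherwise the set $I$ of in-neighbors of $z$ satisfies
\[
|I|\ge3^{t-1}-2^{t-1}+1\ge2\cdot3^{t-2},
\]
because $3^u+1\ge2^{u+1}$ for all integers $u\ge0$. So some $i\in I$ has at least $3^{t-2}$ out-neighbors in $I$, and $z$ is a further out-neighbor of $i$. Apply the induction hypothesis to the out-neighbors of $i$ at $v+\one_i$, with the same $z$, and add $i$.
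\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The upper bound is~\eqref{eq:iterated}. For the lower bound, take $N=\xind U(\bw)$, which equals $\mu_G(\ba)$ by Proposition~\ref{prop:universal}. We construct vertices $0=v^0,v^1,\dots,v^R=\bw$ such that the set of all directions available at $v^c$ is $c$-good at $v^c$. This holds for $c=0$, since $d(0,i)=-\ell(0,i)\le0$.

Suppose that $v^c\ne\bw$ has been constructed. Let $Y$ be the set of available directions other than $1$, and put
\[
m=|Y|,\qquad t=\lceil\log_3(m+1)\rceil .
\]
If $m\ge1$, then $t\ge1$ and $m\ge3^{t-1}\ge2^{t-1}$. We choose a $c$-run $T$ at $v^c$ which contains exactly $t$ elements of $Y$, and which contains the direction $1$ if that direction is available. For $m=0$ we take $T=\{1\}$. For $m\ge1$ we use Lemma~\ref{lem:run}(b) with $z=1$ if the direction $1$ is available, and Lemma~\ref{lem:run}(a) with $t-1$ in place of $t$ if it is not. Put $v^{c+1}=v^c+\one_T$. By Lemma~\ref{lem:square}(a), the directions available at $v^{c+1}$ form a $(c+1)$-good set, as required.

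The last run gives a direction $j$ with $d(\bw-\one_j,j)\le R-1$. Hence
\begin{equation}\label{eq:R}
N\ge\ell(\bw-\one_j,j)\ge2(W-1)-(R-1)=2W-1-R .
\end{equation}

It remains to bound the number $R$ of runs. For a vertex $v$, let $b_2\ge\dots\ge b_k$ be the numbers $w_2-v_2,\dots,w_k-v_k$ in nonincreasing order, and put
\[
\Phi(v)=\sum_{i=2}^k\frac{b_i}{\lceil\log_3i\rceil}.
\]
Then $\Phi\ge0$ and $\Phi(0)=D$. Suppose that at most $m$ of these numbers are positive, and that a positive one is lowered by $1$. In the sorted list this lowers exactly one $b_i$ by $1$, and $i\le m+1$. So $\Phi$ drops by at least $1/\lceil\log_3(m+1)\rceil$. It follows that every run chosen while $Y\ne\varnothing$ lowers $\Phi$ by at least $1$, and $Y$ is empty after at most $\lfloor D\rfloor$ runs. The direction $1$ ceases to be available after exactly $w_1$ runs. Thus $R\le\max\{w_1,\lfloor D\rfloor\}$, and~\eqref{eq:R} gives the lower bound.

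Part (a) is now immediate. For (b), put $\rho=W/w_1>1$. Splitting the sum defining $D$ at $i=\sqrt\rho$, we obtain
\[
0\le\beta(\ba)-\mu_G(\ba)\le D\le\frac{W}{\sqrt\rho}+\frac{2W}{\log_3\rho}.
\]
Since $\beta(\ba)\ge W$, the first claim of (b) follows. The second is the case $W=\rho=k$.
\end{proof}

\subsection{Unions for large groups}

We first reduce exact sharpness to the case of subposets of cross-index zero. Theorem~\ref{thm:BDK} gives
\begin{equation}\label{eq:step}
\mu_{t+1}(G)\le\mu_t(G)+2\qquad(t\ge1).
\end{equation}

\begin{lemma}\label{lem:weights}
Let $|G|\ge3$. If $\mu_r(G)=2r-2$ and $W\le rw_1$, then $\mu_G(\ba)=\beta(\ba)$.
\end{lemma}

\begin{proof}
By~\eqref{eq:step} and $\mu_1(G)=0$, we have $\mu_t(G)=2t-2$ for all $t\le r$. Write down the direction $1$ exactly $w_1$ times, then the direction $2$ exactly $w_2$ times, and so on. Deal this list cyclically into $w_1$ sets $T_1,\dots,T_{w_1}$. No set receives a direction twice, since $w_i\le w_1$, and $1\le|T_j|\le r$ for all $j$.

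Put $v^j=\one_{T_1}+\dots+\one_{T_j}$ and $v^0=0$. Each of the subposets $U[v^{j-1},T_j]$ lies entirely below the next one, so $U(\bw)$ contains their join. By~\eqref{eq:join} and Proposition~\ref{prop:universal},
\[
\mu_G(\ba)+1\ge\sum_{j=1}^{w_1}(2|T_j|-1)=2W-w_1=\beta(\ba)+1.\qedhere
\]
\end{proof}

The next proof uses the Loomis--Whitney inequality~\cite{LW}: if $B$ is a finite subset of a product of $j\ge2$ sets, and $\pi_i$ deletes the $i$-th coordinate, then $|B|^{j-1}\le\prod_{i=1}^j|\pi_i(B)|$.

\begin{proposition}\label{prop:LW}
Let $r\ge2$, and let $G$ be finite of order $n$. If
\begin{equation}\label{eq:LW}
\sum_{j=2}^r\binom rj n^{-1/(j-1)}<\frac12,
\end{equation}
then $\mu_r(G)=2r-2$.
\end{proposition}

\begin{proof}
Let $s$ be a sign function on $U_r$. By Lemma~\ref{lem:sign} and Proposition~\ref{prop:universal}, it suffices to find a chain with $2r-2$ sign changes. For $x\in G^r$, a nonempty set $S\subseteq\{1,\dots,r\}$ and $\epsilon\in\{\bot,\top\}$, let $x^\epsilon_S\in U_r$ be the word which agrees with $x$ on $S$ and equals $\epsilon$ elsewhere. For $|S|=j\ge2$, say that $x$ is \emph{$(S,\epsilon)$-bad} if the $j$ words $x^\epsilon_{S\setminus\{i\}}$, $i\in S$, all have the same sign. This depends only on the restriction of $x$ to $S$.

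Fix $S$ and $\epsilon$, and let $B_g\subseteq G^S$ be the set of restrictions for which all these signs equal $g$. Every fiber of an equivariant map $G^{j-1}\to G$ has $n^{j-2}$ elements, so $|\pi_i(B_g)|\le n^{j-2}$ for all $i\in S$. The Loomis--Whitney inequality gives
\[
|B_g|\le n^{j(j-2)/(j-1)}=n^{j-1-1/(j-1)}.
\]
Summing over $g$, we see that a uniformly random $x$ is $(S,\epsilon)$-bad with probability at most $n^{-1/(j-1)}$. By~\eqref{eq:LW}, some $x\in G^r$ is not bad for any pair $(S,\epsilon)$.

For this $x$, any $\epsilon$ and any $S$ with $|S|\ge2$, there is an $i\in S$ with $s(x^\epsilon_{S\setminus\{i\}})\ne s(x^\epsilon_S)$. Starting from $x$, we can therefore replace $r-1$ entries by $\bot$, one at a time, changing the sign at every step. Starting from $x$ again, we can do the same with $\top$. Together, the descending and the ascending chain have $2r-2$ sign changes.
\end{proof}

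For $r=2$, condition~\eqref{eq:LW} says precisely that $|G|\ge3$.

\begin{proof}[Proof of Theorem~\ref{thm:large}]
If $n=|G|\ge2^{r^2}$, then $n^{-1/(r-1)}<2^{-(r+1)}$. The sum in~\eqref{eq:LW} is at most $2^rn^{-1/(r-1)}<1/2$. Apply Proposition~\ref{prop:LW} and then Lemma~\ref{lem:weights}.
\end{proof}

\subsection{Unions of three subposets}

The \emph{rank} of a word in $U_3$ is the number of its entries in $G$ plus twice the number of its entries $\top$. The ranks are $1,\dots,5$, so a chain with four sign changes contains one word of each rank. A word of rank $2$ has two entries in $G$ and one entry $\bot$, and it lies above exactly two words of rank $1$. Dually, a word of rank $4$ has two entries in $G$ and one entry $\top$, and it lies below exactly two words of rank $5$. In either case we say that the word is \emph{supported} on the pair of positions with entries in $G$. The words of rank $3$ are those of $G^3$ and those of the six orbits
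\[
O(i,j,l)=\{x: x_i=\top,\ x_j\in G,\ x_l=\bot\},
\]
where $(i,j,l)$ is an ordering of the three positions.

Suppose that a sign function is given on the words of ranks $1,2,4,5$. A word of rank $2$ is \emph{split} if the two words of rank $1$ below it have different signs. A word of rank $4$ is \emph{split} if the two words of rank $5$ above it have different signs. A word of rank $3$ is \emph{blocked below} if all split words of rank $2$ below it have the same sign; this includes the case in which there are none. We define \emph{blocked above} dually. All these properties are constant on orbits.

\begin{lemma}\label{lem:blocked}
We have $\xind U_3\le3$ if and only if there is a sign function on the words of ranks $1,2,4,5$ for which every word of rank $3$ is blocked below or blocked above.
\end{lemma}

\begin{proof}
Let $s$ be a sign function on $U_3$, and let $x$ have rank $3$. If $x$ is not blocked below, there is a split $y\prec x$ with $s(y)\ne s(x)$, and then a $z\prec y$ with $s(z)\ne s(y)$. The dual statement holds above. So a word that is blocked on neither side lies on a chain with four sign changes. By Lemma~\ref{lem:sign}, the condition is necessary.

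Conversely, suppose that the condition holds. First redefine the sign of each non-split word of rank $2$ or $4$ to be the common sign of its two neighbors of rank $1$ or $5$, respectively. This does not affect which words are split or blocked, and now a chain with four sign changes can pass only through split words of ranks $2$ and $4$. In each orbit of rank $3$, choose a word $x$ and a side on which it is blocked. Give $x$ the common sign of its split neighbors on that side, or any sign if there are none, and extend equivariantly. Then no chain has four sign changes.
\end{proof}

\begin{proposition}\label{prop:Z3}
$\mu_3(\Z_3)\le3$.
\end{proposition}

\begin{proof}
Write $\Z_3$ additively, and index the three positions by $\Z_3$ as well. Let the sign of a word of rank $1$ or $5$ be its unique entry in $\Z_3$. For a word $x$ supported on $\{i,i+1\}$, put
\[
s(x)=\begin{cases}x_i+i&\text{if $x$ has rank $2$,}\\ x_i-i&\text{if $x$ has rank $4$.}\end{cases}
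\]
This is equivariant. We verify the condition of Lemma~\ref{lem:blocked}.

If $x\in O(j+1,j,j-1)$, all words of rank $2$ below $x$ are supported on $\{j,j+1\}$ and have sign $x_j+j$. If $x\in O(j-1,j,j+1)$, all words of rank $4$ above $x$ are supported on $\{j,j+1\}$ and have sign $x_j-j$. So all six of these orbits are blocked.

Now let $x\in\Z_3^3$, and put $u_i=x_i-x_{i+1}$, so that $u_0+u_1+u_2=0$. Let $y^i\prec x\prec z^i$ be the neighbors of $x$ of ranks $2$ and $4$ supported on $\{i,i+1\}$. Each of $y^i$ and $z^i$ is split exactly when $u_i\ne0$. Furthermore,
\[
s(y^i)=s(y^{i+1})\iff u_i=1,\qquad s(z^i)=s(z^{i+1})\iff u_i=-1 .
\]
If at least two of the $u_i$ vanish, then all do, and $x$ has no split neighbor. If exactly one vanishes, say $u_{i-1}$, then the split neighbors are $y^i,y^{i+1},z^i,z^{i+1}$. So $x$ is blocked below if $u_i=1$, and blocked above if $u_i=-1$. If none vanishes, then $(u_0,u_1,u_2)$ is $(1,1,1)$ or $(-1,-1,-1)$, and $x$ is blocked below or above, respectively.
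\end{proof}

\begin{proposition}\label{prop:four}
If $|G|\ge4$, then $\mu_3(G)=4$.
\end{proposition}

\begin{proof}
By~\eqref{eq:iterated} we have $\mu_3(G)\le4$. Suppose that $\xind U_3\le3$, and take $s$ as in Lemma~\ref{lem:blocked}. By equivariance, a word of rank $1$ with the entry $x_i\in G$ in position $i$ has sign $x_ic_i$ for some constant $c_i\in G$. Thus a word of rank $2$ supported on $\{i,j\}$ is split exactly when $x_ic_i\ne x_jc_j$.

Say that $j$ \emph{governs $\{i,j\}$ below} if there is an $h\in G$ such that $s(x)=x_jh$ for all split words $x$ of rank $2$ supported on $\{i,j\}$. The positions $i$ and $j$ cannot both do so, since $x_i^{-1}x_j$ takes all values but one on these words and hence is not constant. Define \emph{governing above} dually; again at most one position governs each pair. By equivariance, $O(i,j,l)$ is blocked below if and only if $j$ governs $\{i,j\}$ below. It is blocked above if and only if $j$ governs $\{j,l\}$ above.

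So at most three of these six orbits are blocked below, and at most three are blocked above. Since all six are blocked, each pair has exactly one governor on each side, and none of the six orbits is blocked on both sides. Applying this to $O(i,j,l)$ and $O(i,l,j)$, we get
\[
j\text{ governs }\{i,j\}\text{ below}\iff l\text{ governs }\{j,l\}\text{ above}\iff i\text{ governs }\{i,l\}\text{ below}.
\]
Hence each position governs exactly one of its two pairs below.

We now count the orbits in $G^3$ that are blocked below. A word $x\in G^3$ lies above three words of rank $2$, one for each pair. There are three cases.
\begin{itemize}
\item At least two of them are not split. Then $x_1c_1=x_2c_2=x_3c_3$, which determines the orbit of $x$.
\item Exactly one is not split, say the one on $\{i,j\}$. This determines $x_i^{-1}x_j$. One of the other two pairs is governed by the third position $l$, and the other by $i$ or $j$. Equality of their signs determines $x_i^{-1}x_l$ or $x_j^{-1}x_l$. This leaves at most one blocked orbit for each of the three choices of $\{i,j\}$.
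\item All three are split. Their signs are $x_1h_1$, $x_2h_2$, $x_3h_3$ for some constants $h_1,h_2,h_3$, and these coincide on at most one orbit.
\end{itemize}
Thus at most five orbits of $G^3$ are blocked below. By the dual argument, at most five are blocked above. But $G^3$ has $|G|^2\ge16$ orbits, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
The value $\mu_3(\Z_2)=2$ is a case of the formula $\mu_{\Z_2}(\ba)=W-1$ from the introduction. Theorem~\ref{thm:main} with $W=3$ and $D=2$ gives $\mu_3(\Z_3)\ge3$, and Proposition~\ref{prop:Z3} gives equality. Proposition~\ref{prop:four} covers all other groups. Part (a) now follows from Lemma~\ref{lem:weights} with $r=3$, and part (b) follows from~\eqref{eq:step}.
\end{proof}

\section{Open Problems}\label{sec:open}

By~\eqref{eq:step}, the difference $2k-2-\mu_k(G)$ is nondecreasing in $k$. It first becomes positive at $k=2$ for $\Z_2$ and at $k=3$ for $\Z_3$. For a finite group with $|G|\ge4$, it vanishes for $k\le\max\{3,\sqrt{\log_2|G|}\}$, and we do not know whether it ever becomes positive.

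\begin{question}
For every finite group $G$, is there a $k$ such that $\mu_k(G)<2k-2$?
\end{question}

We also do not know whether the error term in Theorem~\ref{thm:main}(b) has the right order.

\begin{question}
For a fixed group with $|G|\ge3$, how fast does $2k-2-\mu_k(G)$ grow? In particular, is it unbounded for $G=\Z_3$?
\end{question}

Finally, the extremal problem for three subposets is now solved for all groups but one.

\begin{question}
What is $\mu_{\Z_3}(a_1,a_2,a_3)$ for arbitrary $a_1\ge a_2\ge a_3\ge0$?
\end{question}

\end{document}
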